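\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\co}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\FT}{\mathbf T}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ta}{\mathrm{Ta}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\cores}{\mathrm{cor}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\Frob}{\mathrm{Fr}}
\newcommand{\Sel}{\mathrm{Sel}_{\mathrm{Gr}}}
\newcommand{\Heeg}{\mathrm{Heeg}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\ram}{\mathrm{ram}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
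\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{Hyp}{Hypothesis}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{Nonvanishing of big Heegner points without equidistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howard attached an Euler system of big Heegner points to a Hida family. He proved that, along the anticyclotomic tower, it is nontrivial modulo the maximal ideal and at every arithmetic prime. His proof rests on the equidistribution theorem of Cornut and Vatsal, and hence on Ratner's theorem. We prove the same result, under the same hypotheses, without either theorem. An ordinary eigenform modulo $p$ on a definite quaternion algebra defines measures on $\Z_p$, and a linear relation among such measures can be differentiated to give a shorter one. Induction on the length of the relation gives the nonvanishing.
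\end{abstract}

\maketitle

\section{Introduction}

Let $\mathsf g\in S_{k_0}(\Gamma_0(Np),\omega^{j_0})$ be an ordinary $p$-stabilized newform of tame level $N$ and weight $k_0\ge2$, where $\omega$ is the Teichm\"uller character. Embeddings of $\overline\Q$ into $\C$ and $\overline\Q_p$ are understood, and the coefficients of $\mathsf g$ lie in a finite extension $F$ of $\Q_p$. Let $K$ be an imaginary quadratic field with ring of integers $\co=\Z+\Z\varpi$. We write $\co_c=\Z+\Z c\varpi$, and $H_c$ for the ring class field of this order.

\begin{Hyp}
We work under the assumptions of the main results of \cite{Ho}:
\begin{enumerate}
\item $p\nmid 6N\varphi(N)$, where $\varphi$ is Euler's function;
\item $N$ is prime to $\mathrm{disc}(K)$, and we are given an ideal $\mathfrak N$ with $\co/\mathfrak N\cong\Z/N\Z$;
\item the residual Galois representation of $\mathsf g$ is absolutely irreducible.
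\end{enumerate}
\end{Hyp}

In particular, all three splitting types of $p$ in $K$ are allowed. Let $(R,\fm)$ be the branch of the Hida family through $\mathsf g$, and let $\FT^\dagger$ be the self-dual twist of its Galois representation. Howard \cite{Ho} constructed an Euler system
$$
\fX_c\in\tilde H^1_f(H_c,\FT^\dagger),\qquad (c,N)=1,
$$
and proved the following \emph{vertical nonvanishing theorem} \cite[Theorem 3.1.1 and Corollary 3.1.2]{Ho}. Let $\chi$ be an $\co_F^\times$-valued character of the torsion subgroup of $\Gal(H_{p^\infty}/K)$. Then the Galois module generated by
$$
\sum_\sigma\chi(\sigma)\,\sigma\fX_{p^s}\quad\text{in}\quad H^1(H_{p^s},\FT^\dagger/\fm\FT^\dagger)
$$
has dimension tending to infinity with $s$, and for large $s$ the same sum has nonzero specialization at any given form in the family. Our purpose is to give a simpler proof of this theorem, which appears below as Theorem \ref{RNV} and Corollary \ref{VNV}. So that no result of \cite{Ho} is assumed, \S\ref{S:big} first derives the existence of the classes, their Euler system relations and their local properties. That section is a condensed form of Howard's arguments. The new material is in \S\ref{ss:indep}.

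Howard's proof adapts the work of Cornut \cite{Co1} and Vatsal \cite{Va1,Va2} on Mazur's conjecture. He reduces several conjugates of a Heegner point modulo a growing set of inert primes, and uses the theorem of Cornut and Vatsal \cite{CV} that every tuple of supersingular points occurs. That theorem depends on Ratner's $p$-adic theory of unipotent flows \cite{Ra}. Shah \cite{Sh} has proved the relevant orbit closure theorem directly, in an article devoted to that task. The other approaches we know replace Ratner's theorem by a different rigidity theorem, and they do not cover Howard's statement. Cornut \cite{Co2} uses a case of the Andr\'e--Oort conjecture, and Zhang \cite{Zh} uses the Einsiedler--Lindenstrauss classification of joinings; both obtain points of infinite order in weight two. Burungale \cite{Bu}, following Hida \cite{Hi2}, proves nonvanishing modulo $p$ for split $p$ by means of Chai's rigidity theorems.

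We show only that a certain linear relation cannot hold. The vanishing of the classes would give a relation $\mu_1+\dots+\mu_n=0$ among measures on $\Z_p$ with values in $R/\fm$, attached to $n$ incommensurable lattices in $\SL_2(\Q_p)$. By compactness one finds two such relations that differ by substitutions $z\mapsto z+p^k\xi_i(z)+\cdots$, with $\xi_1=0$. Integrating the $k$-th digit of $z$ against both and subtracting gives $\sum\xi_i\mu_i=0$, a relation with fewer terms. The only dynamical input is the recurrence statement of Lemma \ref{recurrence}, which comes from the fact that a quadratic polynomial has at most two roots in $\F_p$. This argument needs both ordinarity and coefficients of characteristic $p$, and it does not reprove equidistribution.

The remainder of the proof becomes shorter as well. A single auxiliary prime suffices. Ribet's surjectivity theorem for supersingular divisors, which Howard extends to level $\Gamma_1(p)$, is not needed. We do keep Ihara's classical theorem on supersingular points, which serves only to show that one function is not identically zero.

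Several of the ideas are borrowed. Supersingular reduction, the appeal to Ihara's theorem, and the separate treatment of the ramified primes come from Cornut and Vatsal, and their application to Hida families comes from Howard. Lemma \ref{genus} is a familiar use of strong approximation; compare \cite{Va2,CH}. The measures are those of Bertolini and Darmon \cite{BD}. Replacing equidistribution by linear independence is the strategy of Sinnott's proof of the Ferrero--Washington theorem \cite{Si}, and also of \cite{Hi2,Bu}. The comparison of nearby points of an invariant set, away from a singular locus, goes back to Margulis and to Dani and Margulis (see \cite{Sh}). Lemma \ref{recurrence} is proved with a Margulis function, as in \cite{EM,BQ}.

\section{Big Heegner points}\label{S:big}

For $s\ge1$, let $X_s/\Q$ be the complete modular curve whose noncuspidal points are elliptic curves with a cyclic subgroup of order $N$ and a point of order $p^s$. Multiplying the point by $p$ defines $X_{s+1}\to X_s$. Hecke operators act covariantly on divisors and on the Jacobian $J_s$. Thus $\langle a\rangle$ multiplies the point by $a$, and $U_p$ is the sum over the $p$ isogenies of degree $p$ that preserve the order of the point.

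\subsection{Hida theory}

Put $e^\ord=\lim U_p^{m!}$ and
$$
\Ta^\ord_s=e^\ord(\Ta_p(J_s)\otimes_{\Z_p}\co_F),\qquad \mathbf{Ta}^\ord=\varprojlim\Ta_s^\ord .
$$
The ring $R$ is the quotient of the ordinary Hecke algebra by the minimal prime to which $\mathsf g$ belongs, and $\FT$ is the base change of $\mathbf{Ta}^\ord$ to $R$. The diamond operators give elements $[a]\in R^\times$ for $a\in\Z_p^\times$, and make the local domain $R$ a finite extension of $\co_F[[1+p\Z_p]]$. A prime $\fp\subset R$ is \emph{arithmetic} of weight $r\ge2$ if it is the kernel of an $\co_F$-algebra map $R\to\overline\Q_p$ with $[u]\mapsto\psi(u)u^{r-2}$ on $1+p\Z_p$, where $\psi$ has finite order. We use three standard facts.
\begin{enumerate}
\item[(H1)] $\FT$ is free of rank two over $R$. At $\ell\nmid Np$ it is unramified, and Frobenius has trace $T_\ell$ and determinant $\ell[\ell]$ \cite[Th\'eor\`eme 7]{MT}.
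\item[(H2)] The coinvariants of $\mathbf{Ta}^\ord$ under $1+p^s\Z_p$ are $\Ta_s^\ord$ \cite[Theorem 3.1]{Hi1}.
\item[(H3)] As a module for a decomposition group at $p$, $\FT$ has an unramified quotient $F^-\FT$, free of rank one, on which Frobenius acts by $U_p$ \cite[\S1.5]{NP}.
\end{enumerate}

Let $e$ be the product of $e^\ord$ and the idempotent on whose image $[\zeta]=\zeta^{k_0+j_0-2}$ for all $\zeta\in\mu_{p-1}$. It acts as the identity on $\FT$. Define
$$
\Theta(\zeta u)=\zeta^{(k_0+j_0)/2-1}[u^{1/2}]\qquad(\zeta\in\mu_{p-1},\ u\in1+p\Z_p),
$$
so that $\Theta(a)^2=[a]$ on the image of $e$. We regard $\Theta$ as a Galois character through the cyclotomic character, and a dagger denotes the twist by $\Theta^{-1}$. Set
$$
\F=R/\fm,\qquad V=\FT/\fm\FT,\qquad V_\fp^\dagger=\FT^\dagger\otimes_R\mathrm{Frac}(R/\fp),
$$
and let $\alpha\in\F^\times$ be the image of $U_p$. By (H1) and our hypothesis, $V^\dagger$ is irreducible and its determinant is the mod $p$ cyclotomic character.

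\subsection{Construction of the classes}

Consider triples $(\Lambda,C,P)$ in which $\Lambda\subset K$ is a lattice, $C\subset K/\Lambda$ is cyclic of order $N$, and $P\in K/\Lambda$ has order $p^s$. A triple defines a point $(\C/\Lambda,C,P)$ of $X_s(K^{\mathrm{ab}})$. The $\widehat\Q$-linear automorphisms of the finite adele ring $\widehat K$ act on triples. For $t\in\widehat K^\times$, let $\sigma_t$ be the inverse of the arithmetic Artin symbol of $t$. The main theorem of complex multiplication \cite[Theorem 5.4]{Shi} says that on $X_s$
\begin{equation}\label{CM}
\sigma_t(\Lambda,C,P)=(t\Lambda,tC,tP).
\end{equation}

For $c$ prime to $N$, let $h_{c,s}$ be the triple with $\Lambda=\co_{cp^s}$, with $C$ the $(\mathfrak N\cap\co_{cp^s})$-torsion, and with $P=c\varpi$. Let $A_s$ be the union of the groups $e(J_s(L)\otimes\co_F)$ over all number fields $L$. Because $U_p$ has degree $p$, the projector $e$ takes every divisor class to one of degree zero. We may therefore put $y_{c,s}=e\,h_{c,s}\in A_s$.

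Suppose $t\in\widehat\co_{cp^s}^\times$ has $p$-component $a+bcp^s\varpi$. Then $\sigma_th_{c,s}=\langle a\rangle h_{c,s}$ by (\ref{CM}), and the cyclotomic character sends $\sigma_t$ to $\mathrm N(t_p)\equiv a^2\pmod{p^s}$. Hence $\sigma_ty_{c,s}=\Theta(\sigma_t)y_{c,s}$, which means that $y_{c,s}\in H^0(H_{cp^s},A_s^\dagger)$.

\begin{Lem}\label{norm}
Let $q=p$, or let $q\nmid cNp$ be a prime inert in $K$. Writing $T_p$ for $U_p$, we have in $A_s^\dagger$
$$
\cores_{H_{cqp^s}/H_{cp^s}}(y_{cq,s})=T_q\,y_{c,s}.
$$
\end{Lem}

\begin{proof}
After scaling by $q^{-1}$, the triple $h_{cq,s}$ is obtained from $h_{c,s}$ by adjoining $q^{-1}$ to the lattice. The Galois group is represented by the following $t\in(K\otimes\Q_q)^\times$: the elements $1+acp^s\varpi$ with $0\le a<p$ if $q=p$, and representatives of $(\co/q\co)^\times/\F_q^\times$ otherwise. Each $t$ fixes the triple $h_{c,s}$, and $\sigma_t$ fixes $\mu_{p^s}$, so the twist plays no role. Adjoining the various $t/q$ to the lattice gives each term of $T_qh_{c,s}$ exactly once.
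\end{proof}

The group $A_s^\dagger$ is $p$-divisible, so it has Kummer maps $\Kum:H^0(L,A_s^\dagger)\to H^1(L,(e\Ta_s^\ord)^\dagger)$. Let $x_{c,s}=\cores_{H_{cp^s}/H_c}(y_{c,s})$. The map $X_{s+1}\to X_s$ sends $h_{c,s+1}$ to $h_{cp,s}$, and hence sends $x_{c,s+1}$ to $U_px_{c,s}$ by Lemma \ref{norm}.

\begin{Def}[Howard]\label{big}
The \emph{big Heegner point} $\fX_c\in H^1(H_c,\FT^\dagger)$ is the image of $\varprojlim_s U_p^{-s}\Kum(x_{c,s})$.
\end{Def}

\subsection{Euler system relations}

At a place not dividing $Np$, reduction of $J_s$ commutes with the decomposition group and is bijective on $p$-power torsion. So the localization of $\Kum(x)$ at such a place is unramified, and it depends only on the reduction of $x$.

\begin{Prop}\label{ES}
Let $\ell\nmid cNp$ be a prime inert in $K$, and let $v$ be a place of $\overline\Q$ above $\ell$.
\begin{enumerate}
\item $\cores_{H_{cp}/H_c}\fX_{cp}=U_p\fX_c$ and $\cores_{H_{c\ell}/H_c}\fX_{c\ell}=T_\ell\fX_c$.
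\item In $H^1(H_{c\ell,v},\FT^\dagger)$ we have $\fX_{c\ell}=\nu_c\Theta(\ell)\,\Frob_v\fX_c$, where $\Frob_v\in G_\Q$ is an arithmetic Frobenius and $\nu_c=|\co_c^\times|/2$.
\end{enumerate}
\end{Prop}

\begin{proof}
Corestricting Lemma \ref{norm} to $H_c$ gives (a). For (b), let $\sigma\in G_K$. The point $\sigma h_{c\ell,s}$ is the image of $\sigma h_{c,s}$ under an $\ell$-isogeny. The curves have supersingular reduction, so this isogeny reduces to Frobenius. The map $\Gal(H_{c\ell p^s}/H_{c\ell})\to\Gal(H_{cp^s}/H_c)$ is onto with kernel of order $\nu_c$. Hence $x_{c\ell,s}$ has the same reduction as $\nu_c$ times the untwisted Frobenius conjugate of $x_{c,s}$. In $A_s^\dagger$ that conjugate is $\Theta(\ell)\Frob_vx_{c,s}$. Now apply $\Kum$ and pass to the limit.
\end{proof}

\begin{Rem}
The unit $\nu_c\Theta(\ell)$ does not appear in \cite[Proposition 2.3.2]{Ho}. It comes from the twist and from the roots of unity in $K$. Part (b) is not used below.
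\end{Rem}

\subsection{Selmer groups}

The strict Greenberg Selmer group $\Sel$ consists of the classes that are unramified away from $p$ and that vanish in the cohomology of $F^-$ at each place above $p$. Put
$$
\cG=\Gal(H_{p^\infty}/K)=\widehat K^\times\Big/K^\times\widehat\Q^\times\prod_{q\neq p}(\co\otimes\Z_q)^\times .
$$
Its open subgroup $\Gal(H_{p^\infty}/H_p)$ is isomorphic to $\Z_p$.

\begin{Lem}\label{torsion}
A fractional ideal $\mathfrak a$ prime to $p$ whose Artin symbol in $\cG$ has finite order is a rational multiple of a product of distinct ramified primes.
\end{Lem}

\begin{proof}
Some power of $\mathfrak a$ has a generator whose image in $K\otimes\Q_p$ lies in $\Q_p$. Such a generator is rational, so $\mathfrak a=\overline{\mathfrak a}$.
\end{proof}

\begin{Prop}\label{selmer}
The class $\fX_c$ lies in $\Sel(H_c,\FT^\dagger)$, and this group coincides with Nekov\'a\v r's group $\tilde H^1_f(H_c,\FT^\dagger)$.
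\end{Prop}

\begin{proof}
Only the places $v\mid Np$ remain. For $n\le\infty$, let $L_n=H_{cp^n}H_{c,v}$. Then $p^\infty$ divides $[L_\infty:L_0]$. For $v\mid N$ this follows from Lemma \ref{torsion}, since the primes dividing $N$ split in $K$. For $v\mid p$ the tower is eventually totally ramified. Consequently, if $M$ is a finite $\Gal(L_\infty/L_0)$-module of $p$-power order, then
\begin{equation}\label{kill}
\cores:H^0(L_n,M)\to H^0(L_0,M)\quad\text{is zero for }n\gg0.
\end{equation}
By Proposition \ref{ES}(a), for every $n$ the localization of $\fX_c$ is a sum of corestrictions from $L_n$ of localizations of $U_p^{-n}\fX_{cp^n}$.

If $v\mid N$, the tower is unramified. Apply (\ref{kill}) to the $G_{L_\infty}$-invariants of the finite group $H^1(L_0^{\mathrm{unr}},\FT^\dagger/\fm^k\FT^\dagger)$ and let $k\to\infty$. This shows that $\fX_c$ is unramified at $v$.

Suppose $v\mid p$. Let $\fp$ be one of the infinitely many arithmetic primes of weight two with $\psi\ne1$. Modulo $\fp$, the character $\Theta$ has finite order, while $U_p$ has complex absolute value $\sqrt p$ \cite[Theorem 4.6.17]{Mi}. As $L_\infty$ has finite residue field, $F^-V_\fp^\dagger$ has no invariants over any finite extension of $L_\infty$. Over a large enough finite extension of $L_n$ it is thus unramified and nontrivial, so its Bloch--Kato group $H^1_f$ vanishes. By (H2), the specialization of $\fX_{cp^n}$ over such a field is an untwisted Kummer class, and so lies in $H^1_f$ \cite[Example 3.11]{BK}. Restriction is injective in characteristic zero. Hence the localizations of $\fX_{cp^n}$ vanish in $H^1(L_n,F^-V_\fp^\dagger)$.

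Let $\mathfrak b$ be a finite intersection of such primes, and put $W=F^-\FT^\dagger\otimes_RR/\mathfrak b$, a lattice in $\prod_\fp F^-V_\fp^\dagger$. The images of $\fX_{cp^n}$ in $H^1(L_n,W)$ then come from $H^0(L_n,W\otimes\Q_p/\Z_p)$. Applying (\ref{kill}) to the finite group $H^0(L_\infty,W\otimes\Q_p/\Z_p)$, we see that $\fX_c$ vanishes in $H^1(L_0,W)$. The ideals $\mathfrak b$ have zero intersection and $R$ is compact, so $\fX_c$ vanishes in $H^1(L_0,F^-\FT^\dagger)$.

Finally, $\tilde H^1_f$ surjects onto $\Sel$ with kernel a quotient of $\bigoplus_{v\mid p}H^0(H_{c,v},F^-\FT^\dagger)$ \cite[Lemma 9.6.3]{Ne}. This sum is zero, because $R$ is a domain and the characters involved are nontrivial.
\end{proof}

\section{Iwasawa theory}

\subsection{The vertical nonvanishing theorem}

Let $\chi:\cG_\tors\to\co_F^\times$ be any character of the torsion subgroup of $\cG$, and put $e_\chi=\sum_{\sigma\in\cG_\tors}\chi(\sigma)\sigma$. Write $\overline\fX_{p^s}$ for the image of $\fX_{p^s}$ in $H^1(H_{p^s},V^\dagger)$, and $\Heeg_s$ for the $\F[\Gal(H_{p^s}/K)]$-module it generates. Then $e_\chi\Heeg_s$ is generated by
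$$
\fz_s=e_\chi\overline\fX_{p^s}.
$$

\begin{Thm}\label{RNV}
There is an $s_0\ge1$ such that
$$
\dim_\F e_\chi\Heeg_s>p^{s-1}-p^{s_0-1}\qquad\text{for all }s\ge s_0.
$$
In particular this dimension tends to infinity with $s$.
\end{Thm}

\begin{Cor}\label{VNV}
For every $s\ge s_0$ and every arithmetic prime $\fp$, the class $e_\chi\fX_{p^s}$ has nonzero image in $\Sel(H_{p^s},V_\fp^\dagger)$.
\end{Cor}

Both proofs use the equality
\begin{equation}\label{H0}
H^0(H_{p^\infty},V^\dagger)=0.
\end{equation}
If it failed, $G_{H_{p^\infty}}$ would act trivially on the irreducible $G_\Q$-module $V^\dagger$, and taking determinants would give $\mu_p\subset H_{p^\infty}$. This is impossible, since $p\ge5$ and the abelian quotients of $\Gal(H_{p^\infty}/\Q)$ are killed by $2$.

\begin{proof}[Proof of Corollary \ref{VNV}]
Consider the lattice $T=\FT^\dagger/\fp\FT^\dagger$ in $V_\fp^\dagger$. The image of $e_\chi\fX_{p^s}$ in $H^1(H_{p^s},T)$ is nonzero, because it maps to $\fz_s\ne0$. The module $T/pT$ is a successive extension of copies of $V^\dagger$, so (\ref{H0}) gives $H^0(H_{p^s},V_\fp^\dagger/T)=0$. Thus $H^1(H_{p^s},T)$ injects into $H^1(H_{p^s},V_\fp^\dagger)$. The local conditions hold by Proposition \ref{selmer}.
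\end{proof}

\subsection{Linear independence of measures}\label{ss:indep}

This subsection uses only that $p\ge5$, that $\F$ is a field of characteristic $p$, and that $\alpha\in\F^\times$.

Let $G=\SL_2(\Q_p)$ act on $\mathbb P^1(\Q_p)$ by fractional linear transformations. For $k\ge1$, let $G_k\subset\SL_2(\Z_p)$ be the principal congruence subgroup of level $p^k$. It acts on $\Z_p$ by bijective isometries. If $h=1+p^k(c_{ij})\in G_k$ and $z\in\Z_p$, then
\begin{equation}\label{xi}
h^{\pm1}(z)\equiv z\pm p^k\xi(z)\pmod{p^{k+1}},\qquad \xi(z)=c_{12}+(c_{11}-c_{22})z-c_{21}z^2 .
\end{equation}
We view $\xi$ as an element of $\F_p[z]$. Since $c_{11}+c_{22}\equiv0\pmod p$, this polynomial is zero exactly when $h\in G_{k+1}$.

For $0\le a<p^2$ put
$$
b_a=\begin{pmatrix}p&a/p\\0&1/p\end{pmatrix},\qquad\text{so that}\quad b_a(z)=a+p^2z\quad\text{and}\quad b_aG_{k+2}b_a^{-1}\subset G_k .
$$
The map $w\mapsto w(\Z_p)$ is a bijection from the words $w=b_{a_1}\cdots b_{a_m}$ of length $m$ to the cosets of $p^{2m}\Z_p$ in $\Z_p$. Let $I\subset\SL_2(\Z_p)$ be the group of matrices that are upper triangular and unipotent modulo $p$. Call $f:G\to\F$ \emph{ordinary} if it is right $I$-invariant and
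\begin{equation}\label{ordinary}
\sum_{a=0}^{p^2-1}f(gb_a)=\alpha^2f(g)\qquad\text{for all }g.
\end{equation}
In that case, for each $g\in G$, the rule
$$
\mu_g(w(\Z_p))=\alpha^{-2m}f(gw)\qquad(w\text{ a word of length }m)
$$
defines a \emph{measure} on $\Z_p$, meaning a finitely additive $\F$-valued function on compact open sets $S$. These measures satisfy
\begin{equation}\label{equiv}
\mu_{gb_a}(S)=\alpha^2\mu_g(b_a(S)),\qquad\mu_{gh}(S)=\mu_g(h(S))\quad(h\in G_1).
\end{equation}
The first formula is clear. For the second, let $w,w'$ be words of length $m$ with $hw(\Z_p)=w'(\Z_p)$, and put $z=w(0)$ and $z'=w'(0)$. If $h=(h_{ij})$, then
$$
w'^{-1}hw=\begin{pmatrix}h_{11}-h_{21}z'&p^{-2m}(h_{21}z+h_{22})(h(z)-z')\\p^{2m}h_{21}&h_{21}z+h_{22}\end{pmatrix}\in I,
$$
so $f(ghw)=f(gw')$.

Now let $B_1,\dots,B_n\subset M_2(\Q_p)$ be definite quaternion algebras over $\Q$. Let $\Gamma_i$ be the group of norm one elements in a $\Z[1/p]$-order of $B_i$. It is discrete and cocompact in $G$ \cite[Chapitre IV, \S1]{Vi}. The group $G$ acts diagonally, on the right, on the compact space
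$$
\Omega=\Gamma_1\backslash G\times\dots\times\Gamma_n\backslash G .
$$
Call $x=(\Gamma_ig_i)_i\in\Omega$ \emph{generic} if the algebras $g_i^{-1}B_ig_i$ are pairwise distinct. This property is preserved by the action of $G$ and by deleting coordinates.

\begin{Thm}\label{indep}
For each $i$, let $f_i$ be a nonzero ordinary function on $\Gamma_i\backslash G$, with associated measures $\mu^i_g$. If $x=(x_i)\in\Omega$ is generic, then $\mu^1_{x_1},\dots,\mu^n_{x_n}$ are linearly independent over $\F$.
\end{Thm}

The proof passes to a limit point of the orbit of $x$. The next lemma keeps that limit generic.

\begin{Lem}\label{recurrence}
If $x$ is generic, there are $a_1,a_2,\dots$ such that every limit point of the sequence $xb_{a_1}\cdots b_{a_m}$ is generic.
\end{Lem}

\begin{proof}
Consider the sets $\Sigma=\Gamma_j\rho\,\Gamma_i$, indexed by the triples $(i,j,\rho)$ with $i\ne j$, $\rho\in G$ and $\rho B_i\rho^{-1}=B_j$. There are countably many, as $\rho$ is determined up to sign by an isomorphism $B_i\to B_j$. For $y=(\Gamma_ig_i)_i\in\Omega$ put $\Sigma(y)=g_j^{-1}\Sigma g_i$. Then $y$ is generic if and only if no $\Sigma(y)$ contains $1$.

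Fix $\Sigma$. The set $\Sigma^{-1}\Sigma$ consists of norm one elements of a finitely generated $\Z[1/p]$-submodule of the definite algebra $B_i$, so it is discrete in $G$. We have $\Sigma(y)^{-1}\Sigma(y)=g_i^{-1}\Sigma^{-1}\Sigma g_i$, and $g_i$ can be taken in a fixed compact set. Hence there is an $r\ge1$ such that, for all $y$, the set $\Sigma(y)\cap G_r$ has at most one element. Let $\delta(y)$ be the supremum of the $k\ge0$ for which $\Sigma(y)$ meets $G_{r+k}$, with $\delta(y)=0$ if there is no such $k$. The sets $\{\delta\ge k\}$ are open, and $\delta(y)=\infty$ if and only if $1\in\Sigma(y)$. From $\Sigma(yb_a)=b_a^{-1}\Sigma(y)b_a$ we get
$$
\delta(yb_a)\le\delta(y)+2 .
$$

Suppose $3\le k=\delta(y)<\infty$. Let $h\in G_{r+k}$ be the element of $\Sigma(y)\cap G_r$, and let $\xi\neq0$ be its polynomial (\ref{xi}). Assume that $\delta(yb_a)\ge k-1$. Then $b_a^{-1}h'b_a\in G_{r+k-1}$ for some $h'\in\Sigma(y)$. This forces $h'\in G_{r+k-3}\subset G_r$, and so $h'=h$. Evaluating $b_a^{-1}hb_a$ at $0$ gives $h(a)\equiv a\pmod{p^{r+k+1}}$, that is, $\xi(a)=0$. This holds for a proportion at most $2/p\le2/5$ of the values of $a$. For all other $a$ we have $\delta(yb_a)\le\delta(y)-2$.

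Put $\Psi_\Sigma=(6/5)^{\delta/2}$. Since $\frac25\cdot\frac65+\frac35\cdot\frac56=\frac{49}{50}$, we obtain for all $y$
\begin{equation}\label{drift}
p^{-2}\sum_a\Psi_\Sigma(yb_a)\le\tfrac{49}{50}\Psi_\Sigma(y)+2,
\end{equation}
the constant accounting for the case $\delta(y)\le2$.

As $x$ is generic, we can choose $\varepsilon_\Sigma>0$ so that $\Psi=\sum_\Sigma\varepsilon_\Sigma\Psi_\Sigma$ has $\Psi(x)\le1$. Then $\sum\varepsilon_\Sigma\le1$, so $\Psi$ also satisfies (\ref{drift}). Thus whenever $\Psi(y)\le100$, some $a$ has $\Psi(yb_a)\le100$. Starting from $x$, we get a sequence of the required form in the set $\{\Psi\le100\}$. This set consists of generic points, and it is closed because $\Psi$ is lower semicontinuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}]
Take a counterexample with $n$ minimal. No coefficient of the relation is zero, so after rescaling the $f_i$ we may assume that $x$ lies in
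$$
Z=\Big\{y\in\Omega:\ \sum_i\mu^i_{y_i}=0\Big\}.
$$
This set is closed, because the $f_i$ are locally constant. By (\ref{equiv}), $ZG_1=Z$ and $Zb_a\subset Z$.

Suppose $n=1$. Then $Z$ is also open. The open set $Z\smallsetminus Zb_0$ has volume zero for the finite $G$-invariant volume on $\Omega$, so $Zb_0=Z$. The conjugates of $G_1$ by powers of $b_0$ contain all elementary matrices, and so generate $G$. Hence $Z=\Omega$, and $f_1(y)=\mu_y^1(\Z_p)=0$ for all $y$. This contradiction shows that $n\ge2$.

\emph{Two nearby relations.} The stabilizer of $x$ in $G$ lies in $g_1^{-1}B_1g_1\cap g_2^{-1}B_2g_2$. This is a proper subalgebra of a quaternion division algebra, hence a field of degree at most two. Its nonscalar elements all have the same fixed points in $\mathbb P^1(\Q_p)$, at most two in number. Choose $a$ so that $b_a(\Z_p)$ contains none of these points, and replace $x$ by $xb_a$. Now no nonscalar element of the stabilizer of $x$ fixes a point of $\Z_p$.

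Let $w_m=b_{a_1}\cdots b_{a_m}$ be given by Lemma \ref{recurrence}. Along a subsequence, $xw_m$ converges to a generic point $y\in Z$. For large $m$ in this subsequence we can write
\begin{equation}\label{near}
xw_mu_m=(y_1h_1,\dots,y_nh_n)\in Z,\qquad h_1=1,
\end{equation}
where $u_m$ and $h_i=h_i(m)$ lie in $G_1$ and tend to $1$.

There is at most one $m$ for which all the $h_i$ are trivial. Indeed, if this happened for $m<m'$, then $w_{m'}u_{m'}u_m^{-1}w_m^{-1}$ would fix $x$. It maps the disc $w_m(\Z_p)$ to the smaller disc $w_{m'}(\Z_p)\subset w_m(\Z_p)$ by a contraction, so it is nonscalar and has a fixed point in $\Z_p$.

For the remaining $m$, let $k=k(m)$ be the largest integer such that all the $h_i$ lie in $G_k$, and let $\xi_i$ be the polynomial (\ref{xi}) of $h_i\in G_k$. Then $k\to\infty$. There are finitely many possibilities for the $\xi_i$, so on a further subsequence they do not depend on $m$. We have $\xi_1=0$, while some $\xi_i$ is nonzero. Fix $a$ for which the values $\xi_i(a)$ are not all zero.

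\emph{Differentiation.} Let $S\subset b_a(\Z_p)$ be compact and open. Take $m$ so large that $S$ is a union of cosets of $p^k\Z_p$; then each $h_i$ preserves $S$. Let $d(z)\in\F_p$ be the coefficient of $p^k$ in the expansion of $z\in\Z_p$ with digits $0,\dots,p-1$. By (\ref{xi}), $d(h_i^{-1}(z))=d(z)-\xi_i(a)$ for $z\in S$. So (\ref{equiv}) gives
$$
\int_Sd(z)\,\mu^i_{y_ih_i}=\int_Sd(h_i^{-1}(z))\,\mu^i_{y_i}=\int_Sd(z)\,\mu^i_{y_i}-\xi_i(a)\,\mu^i_{y_i}(S).
$$
Sum over $i$. Both $y$ and the point (\ref{near}) lie in $Z$, so $\sum_i\xi_i(a)\mu^i_{y_i}(S)=0$. As $S\subset b_a(\Z_p)$ was arbitrary and $\xi_1=0$, we conclude that
$$
\sum_{i=2}^n\xi_i(a)\,\mu^i_{y_ib_a}=0.
$$
This is a nontrivial relation at the generic point $(y_2b_a,\dots,y_nb_a)$, contradicting the minimality of $n$.
\end{proof}

\subsection{Proof of Theorem \ref{RNV}}

By the Chebotarev density theorem, choose a prime $\ell\nmid Np\,\mathrm{disc}(K)$ whose Frobenius is conjugate to complex conjugation on the field cut out by $K$, $\mu_{Np}$ and $V$. Fix a place $v$ of $\overline\Q$ above $\ell$. Then $\ell$ is inert in $K$, and $\ell\co$ splits completely in $H_{p^\infty}(\mu_p)$. Also $\ell\equiv-1\pmod{Np}$. Every supersingular elliptic curve in characteristic $\ell$ has a model over $\F_{\ell^2}$ with Frobenius endomorphism $-\ell$, so all supersingular points of $X_1$ are rational over $\F_{\ell^2}$. The Galois group of $\F_{\ell^2}$ acts trivially on $V$, and evaluation at Frobenius identifies $H^1(\F_{\ell^2},V)$ with $V$.

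By (H2), $V$ is a quotient of $e\Ta_1^\ord$. Applying $e$ and then the Kummer map gives a Hecke equivariant homomorphism
$$
\kappa:\mathrm{Pic}(X_{1/\F_{\ell^2}})\to H^1(\F_{\ell^2},V)=V.
$$

We use Ihara's theorem \cite{Ih} in the following form. Let $X(Np)$ be a geometric component of the complete modular curve of full level $Np$ over $\F_{\ell^2}$, where $\ell\equiv-1\pmod{Np}$. Then $X(Np)$ has no nontrivial connected finite \'etale cover in which all supersingular points split completely.

\begin{Lem}\label{ihara}
There is a supersingular point at which $\kappa$ is nonzero.
\end{Lem}

\begin{proof}
Choose an additive map $\tau:V\to\Z/p\Z$ that is nonzero on the image of $J_1[p]$, and a supersingular point $P_0$. Pull back $p:J_1\to J_1$ along $P\mapsto P-P_0$, and push out along $J_1[p]\to\Z/p\Z$. We get a geometrically connected \'etale $\Z/p\Z$-cover $Y\to X_1$ over $\F_{\ell^2}$, whose fibre at a rational point $P$ has class $\tau(\kappa(P)-\kappa(P_0))$.

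If the lemma is false, all supersingular points split in $Y$. By Ihara's theorem, $X(Np)\to X_1$ then factors through $Y$. This map is geometrically Galois of degree $Np\,\varphi(N)$, and it has ramification index $Np$ at a cusp. An \'etale subcover therefore has degree dividing $\varphi(N)$. This contradicts $p\nmid\varphi(N)$.
\end{proof}

Let $\A$ be the ring of finite adeles of $\Q$ away from $\ell$, and identify $K\otimes\A$ with $\A^2$ by the ordered basis $(p\varpi,1)$. In this way $(K\otimes\A)^\times\subset\GL_2(\A)$. We also view $G$ as a subgroup of $\GL_2(\A)$, placed at $p$. For $g\in\GL_2(\A)$, let $[g]$ be the point of $X_1$ defined by the triple $g\,h_{1,1}$. The stabilizer $\cU$ of the triple $h_{1,1}$ is of type $\Gamma_0(N)$ away from $p$. Its $p$-component consists of the elements of $\GL_2(\Z_p)$ congruent to $\left(\begin{smallmatrix}1&*\\0&*\end{smallmatrix}\right)$ modulo $p$. The scalar $p\in\GL_2(\Q_p)$ acts on triples as a homothety, and $U_p[g]=\sum_{a=0}^{p-1}[g\left(\begin{smallmatrix}1&a/p\\0&1/p\end{smallmatrix}\right)]$. Together with (\ref{CM}), this gives
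\begin{equation}\label{dictionary}
U_p^2[g]=\sum_{a=0}^{p^2-1}[gb_a],\qquad[b_0^m]=h_{p^{2m},1},\qquad\sigma_t[g]=[tg].
\end{equation}

Let $B\supset K$ be the endomorphism algebra of the reduction at $v$ of the elliptic curve underlying $h_{1,1}$. It is the quaternion algebra ramified at $\ell$ and $\infty$, and its action on Tate modules identifies $B\otimes\A$ with $M_2(\A)$. Let $B^*\subset B^\times$ be the group of elements whose norm is a unit at $\ell$. By Deuring's theory (see \cite[\S3]{Ri}), sending $g$ to the reduction $\overline{[g]}$ identifies $B^*\backslash\GL_2(\A)/\cU$ with the set of supersingular points of $X_1$. By Lemma \ref{ihara}, there is a linear form $\lambda:V\to\F$ such that
$$
f(g)=\lambda\big(\kappa(\overline{[g]})\big)
$$
is a nonzero function on this double coset space. By (\ref{dictionary}), it satisfies (\ref{ordinary}) for all $g\in\GL_2(\A)$.

Let $D$ be the product of the primes $q\ne p$ that ramify in $K$. Choose uniformizers $\pi_q\in K\otimes\Q_q$ for $q\mid D$, and put $\pi_d=\prod_{q\mid d}\pi_q$ for $d\mid D$. Away from $p$, the group $\cU'=\bigcap_d\pi_d\,\cU\pi_d^{-1}$ is the unit group of an Eichler order of level $ND$, and $\det\cU'=\prod_{q\ne\ell}\Z_q^\times$. Every positive rational number is a norm from $B$. For any prime $q\ne\ell$, the norm one group of $B$ times $\SL_2(\Q_q)$ is dense in $\SL_2(\A)$, by strong approximation \cite[Chapitre III, \S4]{Vi}. It follows that
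\begin{equation}\label{SA}
\GL_2(\A)=B^*\,g\,\SL_2(\Q_q)\,\cU'\qquad\text{for all }g\in\GL_2(\A)\text{ and }q\ne\ell.
\end{equation}

\begin{Lem}\label{genus}
The functions $g\mapsto f(g\pi_d)$, for $d\mid D$, are linearly independent.
\end{Lem}

\begin{proof}
We know that $f\ne0$, and we introduce the primes $q\mid D$ one at a time. A relation has the form $\phi_0(g)+\phi_1(g\pi_q)=0$, where $\phi_0$ and $\phi_1$ involve only earlier primes. Both are right invariant under $\cU'$ and $\GL_2(\Z_q)$. Hence $\phi_0$ is also invariant under $\pi_q\GL_2(\Z_q)\pi_q^{-1}$. The last two groups stabilize adjacent vertices of the tree at $q$, and the group they generate contains $\SL_2(\Q_q)$. So $\phi_0$ is constant by (\ref{SA}). A constant satisfying (\ref{ordinary}) in characteristic $p$ is zero. Thus $\phi_0=\phi_1=0$, and the relation is trivial by induction.
\end{proof}

\begin{Prop}\label{one}
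The class $\fz_s$ is nonzero for some $s\ge1$.
\end{Prop}

\begin{proof}
The images of the $\sigma_{\pi_d}$ form a subgroup $\cG_\ram\subset\cG_\tors$. Let $\mathcal D$ be a set of divisors of $D$ that represents each element of $\cG_\ram$ once. Since $\ell\co$ splits completely in $H_{p^\infty}$, we can choose $t_1,\dots,t_n\in(K\otimes\A)^\times$ so that the $\sigma_{t_i}$ represent the cosets $\cG_\tors/\cG_\ram$. When $\sigma_t$ maps into $\cG_\tors$, let $\theta(t)\in\F^\times$ be the reduction of $\chi(\sigma_t)\Theta(\sigma_t)^{-1}$. Define
$$
f_i(g)=\sum_{d\in\mathcal D}\theta(t_i\pi_d)\,f(t_i\,g\,\pi_d)\qquad(g\in G).
$$

We check the hypotheses of Theorem \ref{indep}. Each $f_i$ is ordinary. It is nonzero by Lemma \ref{genus} and by (\ref{SA}) with $g=t_i$ and $q=p$. Put $B_i=t_{i,p}^{-1}Bt_{i,p}\subset M_2(\Q_p)$. The norm one elements of $B$ that lie in $t_i\,\cU't_i^{-1}$ away from $p$ form the norm one group of a $\Z[1/p]$-order. Conjugation by $t_{i,p}$ carries this group to a group $\Gamma_i\subset B_i$ under which $f_i$ is left invariant.

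The $B_i$ are distinct. Indeed, if $B_i=B_j$, then the $p$-component of $t=t_it_j^{-1}$ normalizes $B$. By the Skolem--Noether theorem, $t_p\in\beta\,\Q_p^\times$ for some $\beta\in B^\times$. This $\beta$ commutes with $K$, so it lies in $K^\times$. The image of $\sigma_t$ in $\cG_\tors$ is therefore the symbol of an ideal prime to $p$. It lies in $\cG_\ram$ by Lemma \ref{torsion}, and so $i=j$. Thus the point $(\Gamma_ib_0)_i$ is generic, and Theorem \ref{indep} gives $\sum_i\mu^i_{b_0}\ne0$. By (\ref{equiv}), there are $z\in p^2\Z_p$ and $m\ge1$ with
$$
\sum_i\mu^i_1(z+p^{2m}\Z_p)\ne0 .
$$

Let $t\in(K\otimes\Q_p)^\times$ be $1+zp\varpi$ divided by the square root in $1+p\Z_p$ of its norm. As a matrix, $t$ lies in $G_1$ and $t(0)=z$. Hence $t\,b_0^m(\Z_p)=z+p^{2m}\Z_p$, and (\ref{equiv}) gives
\begin{equation}\label{nonzero}
\sum_if_i(t\,b_0^m)\ne0 .
\end{equation}

Take $s=2m+1$. Lemma \ref{norm} gives $U_p^{-1}x_{p^s,1}=y_{p^{2m},1}$. So by Definition \ref{big}, $\overline\fX_{p^s}$ is the image of $\Kum(y_{p^{2m},1})$. Let $t'\in(K\otimes\A)^\times$. By (\ref{dictionary}), the localization of $\sigma_{t'}\overline\fX_{p^s}$ at $v$ is the unramified class
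$$
\Theta(\sigma_{t'})^{-1}\,\kappa\big(\overline{[t'b_0^m]}\big)\in H^1(\F_{\ell^2},V)=V.
$$
Apply this to $t'=t_i\pi_dt$, multiply by $\chi(\sigma_{t_i\pi_d})$, and sum over $i$ and $d\in\mathcal D$. Since $\pi_d$ commutes with $G$, we find that $\lambda$ sends the localization of $\sigma_t\fz_s$ to $\Theta(\sigma_t)^{-1}\sum_if_i(t\,b_0^m)$. This is nonzero by (\ref{nonzero}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{RNV}]
By Proposition \ref{one}, there is an $s_0\ge1$ with $\fz_{s_0}\ne0$. Let $s\ge s_0$, put $M=p^{s-1}-p^{s_0-1}$, and let $\gamma$ generate $\Gal(H_{p^s}/H_p)$, which is cyclic of order $p^{s-1}$. In characteristic $p$, the sum of the elements of $\Gal(H_{p^s}/H_{p^{s_0}})$ equals $(\gamma-1)^M$. So Proposition \ref{ES}(a) gives
$$
(\gamma-1)^M\fz_s=\alpha^{s-s_0}\,\mathrm{res}_{H_{p^s}/H_{p^{s_0}}}(\fz_{s_0}).
$$
The right side is nonzero, because restriction is injective by (\ref{H0}). As $\gamma-1$ is nilpotent, the $M+1$ elements $(\gamma-1)^j\fz_s$ of $e_\chi\Heeg_s$, for $0\le j\le M$, are linearly independent.
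\end{proof}

\end{document}
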